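\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=28mm]{geometry}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{propn}[lemma]{Proposition}
\newtheorem{thm}[lemma]{Theorem}
\newtheorem{cory}[lemma]{Corollary}
\theoremstyle{definition}
\newtheorem*{rmk}{Remark}
\newtheorem*{eg}{Example}

\newcommand\la{\lambda}
\newcommand\dep{\operatorname{dep}}
\newcommand\calp{\mathcal{P}}
\newcommand\calk{\mathcal{K}}
\newcommand\bbf{\mathbb{F}}
\newcommand\gs{\geqslant}
\newcommand\ls{\leqslant}
\newcommand\dom{\trianglerighteq}
\newcommand\domby{\trianglelefteq}
\newcommand\ple{\preccurlyeq}

\begin{document}

\title{Regularisation at arbitrary slope and the Mullineux map}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle
\begin{center}
2020 Mathematics subject classification: 05E10, 20C30, 20C08
\end{center}

\begin{abstract}
A theorem of Fayers says when the Mullineux map exchanges the regularisations of two conjugate partitions. We show that the two simple modules compared in that theorem are the ends of a family indexed by a real slope, and we determine when any two members of the family coincide. At every integer or irrational slope we prove that the member of the family is a composition factor of the Specht module, with multiplicity one in every characteristic, and we find its $v$-decomposition number. This yields a unitriangular basic set for every arm sequence. We also answer two questions of Wang and Yue.
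\end{abstract}

\section{Introduction}

Let $\bbf$ be a field, and let $\mathcal H_n$ be an Iwahori--Hecke algebra of the symmetric group $\mathfrak S_n$ over $\bbf$, of quantum characteristic $e$. The main example is the group algebra $\bbf\mathfrak S_n$, when $\bbf$ has characteristic $e$. Each partition $\la$ of $n$ labels a Specht module $S^\la$, and each $e$-regular partition $\mu$ of $n$ labels a simple module $D^\mu$.

James's regularisation theorem \cite{j76,j90} provides a composition factor $D^{G\la}$ of $S^\la$ of multiplicity one. We get a second such factor, $D^{MGT\la}$, by applying the theorem to the conjugate partition $T\la$ and twisting by sign; here $M$ is the Mullineux map. Bessenrodt, Olsson and Xu \cite{box} asked when these two factors are the same. Lyle conjectured an answer in terms of hooks, and Fayers \cite{f08} proved it.

In this paper we describe what lies between the two factors. They are the cases $y=1$ and $y=e-1$ of a family of simple modules $D^{G_y\la}$, where $y$ is the slope of a system of ladders. The partition $G_y\la$ changes exactly when $y$ moves past the slope of a hook of $\la$ of length divisible by $e$, and Fayers's theorem is the case in which it never changes. Our main work is to prove a regularisation theorem for the intermediate modules.

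The rest of this section contains the definitions and the statements of the results. In Section~\ref{two} we compare two slopes. In Section~\ref{irr} we treat irrational slopes, by removing rows and columns, and in Section~\ref{int} we treat integer slopes, using the Fock space. When $e=2$ the only slope is $1$ and there is nothing new to prove, so \emph{we assume throughout that $e\gs3$}.

\subsection{Partitions and hooks}

We identify a partition $\la$ with its Young diagram $\{(r,c)\in\mathbb N^2\mid c\ls\la_r\}$, drawn in the English convention, and we call elements of $\mathbb N^2$ \emph{nodes}. The \emph{content} of $(r,c)$ is $c-r$, and its \emph{residue} is the content modulo $e$. An \emph{$i$-node} is a node of residue $i$. We write $l(\la)$ for the number of non-zero parts of $\la$, $R\la$ for $\la$ with its first row removed, and $\dom$ for the dominance order. The \emph{hand} of a hook is its rightmost node, and the \emph{foot} is its lowest node.

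By an \emph{$e$-hook} we mean a hook whose length is divisible by $e$. If an $e$-hook has length $te$ and arm length $a$, then its \emph{slope interval} is the open interval $\bigl(\frac at,\frac{a+1}t\bigr)$. A \emph{slope} is a real number $y\in[1,e-1]$. We call the hook
\begin{itemize}
\item \emph{$y$-steep} if $a+1\ls yt$,
\item \emph{$y$-shallow} if $a\gs yt$, and
\item \emph{$y$-bad} if $a<yt<a+1$.
\end{itemize}
A partition is \emph{$y$-good} if it has no $y$-bad hook. In particular, \emph{every partition is $y$-good when $y$ is an integer}. We write $z_y(\la)$ for the number of $y$-steep $e$-hooks of $\la$. Conjugation turns $y$-steep hooks into $(e-y)$-shallow hooks.

The steep and shallow hooks of \cite{f08} are our $1$-steep and $(e-1)$-shallow hooks, so the main theorem of that paper reads as follows.

\begin{thm}[\cite{f08}]\label{lyle}
$MG\la=GT\la$ if and only if every $e$-hook of $\la$ is $1$-steep or $(e-1)$-shallow.
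\end{thm}

\subsection{Ladders and regularisation}\label{ladders}

Given a slope $y$, we define the \emph{depth} of $(r,c)\in\mathbb Z^2$ by
\begin{equation}\label{depth}
\dep_y(r,c)=yr+(e-y)c=ec-y(c-r).
\end{equation}
We omit the subscript when $y$ is clear. A \emph{$y$-ladder} is the set of all nodes with a given residue and depth. Two partitions lie in the same \emph{$y$-class} if they have the same number of nodes in each $y$-ladder. For $y=1$ these are James's ladders. For irrational $y$, distinct nodes have distinct depths, so each class has just one member.

Let $\calp_y^-$ be the set of partitions having no $e$-hook with $a<yt\ls a+1$, and let $\calp_y^+$ be the set of partitions having no $e$-hook with $a\ls yt<a+1$. These are the sets of $A$-regular partitions of \cite{f10,f22}, as $A$ ranges over all arm sequences. The set $\calp_1^-$ consists of the $e$-regular partitions. For irrational $y$, both $\calp_y^-$ and $\calp_y^+$ equal the set of $y$-good partitions.

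The next result is due to Millan Berdasco and Fayers. (It is trivial for irrational $y$.)

\begin{thm}[{\cite{mb}, \cite[\S\S2--3]{f22}}]\label{classes}
If $\la$ is $y$-good, then so is every partition in its $y$-class. This class contains exactly one member of $\calp_y^-$, which dominates every partition in the class. It also contains exactly one member of $\calp_y^+$, which is dominated by every partition in the class.
\end{thm}

We write $U_y\la$ for the member of $\calp^-_y$ in the class of $\la$. Now suppose $\la$ is a $y$-good partition of $n\gs1$. Let $y=y_0>y_1>\dots>y_m=1$ be the list consisting of $y$ and all the fractions in $[1,y)$ with denominator at most $n$. For a partition of size at most $n$, membership of $\calp_{y_j}^-$ and membership of $\calp_{y_{j+1}}^+$ both mean that no slope interval contains $(y_{j+1},y_j)$. So we can define an $e$-regular partition
\[G_y\la=U_{y_m}\cdots U_{y_1}U_{y_0}\la.\]
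We also set $G_y\varnothing=\varnothing$. This is Fayers's algorithm for the Mullineux map \cite{f22}, started at slope $y$. We have $G_1\la=G\la$, and we shall see that $G_{e-1}\la=MGT\la$.

\begin{eg}
Take $e=4$ and $\la=(4,2,1^2)$. There are two $e$-hooks, with slope intervals $(1,2)$ and $(2,3)$. We have $G_1\la=\la$. The operator $U_2$ moves the node $(4,1)$ to $(2,3)$, and no later step has any effect, so $G_2\la=(4,3,1)$. Finally, $U_3\la=(5,1^3)$, and the only later step which has any effect is $U_{5/2}$, so $G_3\la=(6,1^2)$.
\end{eg}

\subsection{The main results}

Our first result extends Theorem~\ref{lyle}, which is the case $(x,y)=(1,e-1)$, to every pair of slopes.

\begin{thm}\label{twothm}
Suppose $1\ls x\ls y\ls e-1$, and that $\la$ is $x$-good and $y$-good. The following are equivalent.
\begin{enumerate}
\item $MG_x\la=G_{e-y}T\la$.
\item $G_x\la=G_y\la$.
\item Every $e$-hook of $\la$ is $x$-steep or $y$-shallow.
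\end{enumerate}
\end{thm}

The second result shows that the modules being compared are composition factors of $S^\la$. We write $d_{\la\mu}(v)$ for the $v$-decomposition numbers of Lascoux, Leclerc and Thibon \cite{llt}.

\begin{thm}\label{multthm}
Suppose the slope $y$ is an integer or is irrational, and that $\la$ is $y$-good. Then, over any field,
\[[S^\la:D^{G_y\la}]=1,\qquad\text{and}\qquad d_{\la(G_y\la)}(v)=v^{z_y(\la)}.\]
The same holds for any other slope $y$ if $\la\in\calp_y^-\cup\calp_y^+$.
\end{thm}

So for an arbitrary partition $\la$ we have composition factors $D^{G_1\la},\dots,D^{G_{e-1}\la}$ of $S^\la$, each of multiplicity one. The factors at slopes $y$ and $y+1$ differ precisely when $\la$ has an $e$-hook with $yt\ls a<(y+1)t$. In the example above we get three factors, with $v$-decomposition numbers $1$, $v$ and $v^2$.

The third result is the counterpart of the vanishing statement in James's theorem. Write $\nu\ple_y\la$ if there is a bijection from the nodes of $\nu$ to the nodes of $\la$ which preserves residues and never decreases depth. This gives a partial order on $y$-classes. Write $m_i(\la)$ for the greatest depth of an $i$-node of $\la$, or $0$ if there is none.

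\begin{thm}\label{trithm}
Let $y$ be a slope, and let $\bbf$ be any field.
\begin{enumerate}
\item If $y$ is an integer and $[S^\nu:D^{G_y\la}]\neq0$, then $\nu\ple_y\la$.
\item If $y$ is irrational, $\la$ is $y$-good and $[S^\nu:D^{G_y\la}]\neq0$, then $m_i(\nu)\ls m_i(\la)$ for all $i$.
\item Let $\calp$ be $\calp_y^-$ or $\calp_y^+$. The partitions of $n$ in $\calp$ form a unitriangular basic set for $\mathcal H_n$. That is, they can be ordered so that the square matrix $\bigl([S^\nu:D^{G_y\la}]\bigr)_{\nu,\la}$ is unitriangular.
\end{enumerate}
\end{thm}

For $y=1$, Theorem~\ref{multthm} consists of James's theorem and its $v$-analogue due to Fayers \cite{f07}, and the case $y=e-1$ follows from these by conjugation. Theorem~\ref{twothm} is a short deduction from \cite{f22}, where Fayers uses his algorithm to give a second proof of Theorem~\ref{lyle}; the new ideas in this paper are in the proofs of Theorems~\ref{multthm} and~\ref{trithm}.

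Ladders of other slopes were considered by Dimakis and Yue \cite{dy}. Wang and Yue \cite{wy} used them to give a sufficient condition for a generalised regularisation to compute the Mullineux map, and made conjectures about the converse and about a two-parameter form of Theorem~\ref{lyle}. Corollary~\ref{wycor} below settles both questions. Millan Berdasco \cite[\S3.2]{mb} has announced that $[S^\la:D^{U_y\la}]=1$ for integer $y$ when $U_y\la$ is $e$-regular. That statement concerns our module $D^{G_y\la}$ only when $U_y\la$ has no $y$-steep hook, and we neither use it nor prove it in general.

\begin{rmk}
We leave two cases open. We do not prove Theorem~\ref{multthm} when $y$ is a non-integral rational number and $\la$ is $y$-good but lies outside $\calp_y^-\cup\calp_y^+$. Nor do we know whether Theorem~\ref{trithm}(1) holds for non-integral $y$ and $y$-good $\la$.
\end{rmk}

\section{Comparing two slopes}\label{two}

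We begin by recalling the crystals of \cite{f10,f22}. Suppose $\la\in\calp_y^\pm$ and $i$ is a residue. List the addable and removable $i$-nodes of $\la$ in order of decreasing depth, breaking ties by using the slope $y\pm\epsilon$ for small $\epsilon>0$. Record $+$ for each addable node and $-$ for each removable node, and repeatedly delete adjacent pairs $+-$. If some $-$ survives, then $\tilde e_i\la$ is obtained by removing the node corresponding to the last surviving $-$, and we draw an $i$-arrow from $\tilde e_i\la$ to $\la$. Otherwise $\tilde e_i\la=0$.

\begin{thm}[{\cite[\S3]{f22}}]\label{crystal}
This construction makes each of $\calp_y^+$ and $\calp_y^-$ into a crystal in which every vertex can be reached from $\varnothing$ along arrows. The map $U_y:\calp_y^+\to\calp_y^-$ is an isomorphism of crystals.
\end{thm}

The crystal $\calp_1^-$ is the usual crystal of $e$-regular partitions, and $M$ is the permutation of $\calp_1^-$ which turns $i$-arrows into $(-i)$-arrows for every $i$ \cite{fk,bru}.

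\begin{lemma}\label{basic}
Let $y$ be a slope.
\begin{enumerate}
\item $G_y$ restricts to crystal isomorphisms $\calp_y^\pm\to\calp_1^-$, and induces a bijection from the $y$-classes of $y$-good partitions of $n$ to the $e$-regular partitions of $n$. It is unchanged if further slopes are inserted into the list $y_0>\dots>y_m$.
\item If $\la$ is $y$-good, then $MG_y\la=G_{e-y}T\la$.
\item Suppose $y>1$, and fix $n$. Then there is an irrational slope $x$ such that the partitions of $n$ in $\calp_y^-$ are the $x$-good partitions of $n$, and $G_x=G_y$ and $z_x=z_y$ on these partitions. The same holds for $\calp_y^+$ if $y<e-1$.
\end{enumerate}
\end{lemma}

\begin{proof}
Suppose $u<u'$ are slopes and no fraction with denominator at most $n$ lies strictly between them. Then $\calp_{u'}^-$ and $\calp_u^+$ contain the same partitions of size at most $n$. By \eqref{depth} the addable and removable $i$-nodes of such a partition are listed in the same order in both crystals. So the two crystals agree in sizes at most $n$.

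By Theorem~\ref{crystal}, it follows that $U_{y_m}\cdots U_{y_0}$ is an isomorphism in sizes at most $n$, whether or not further slopes are inserted. Such an isomorphism is unique, because every vertex can be reached from $\varnothing$. With Theorem~\ref{classes}, this proves (1). It also proves (3), if we take $x$ close enough to $y$ on the appropriate side.

For (2), note that $\dep_{e-y}(c,r)=\dep_y(r,c)$. So $T$ maps $y$-classes to $(e-y)$-classes, and gives a bijection $\calp_y^-\to\calp_{e-y}^+$ which turns $i$-arrows into $(-i)$-arrows. Hence $MG_y$ and $G_{e-y}T$ both give bijections $\calp_y^-\to\calp_1^-$ which turn $i$-arrows into $(-i)$-arrows, and so they agree on $\calp_y^-$. Both maps are constant on $y$-classes.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{twothm}]
Conditions (1) and (2) are equivalent by Lemma~\ref{basic}(2). If $x=y$ or $\la=\varnothing$ then all three conditions hold, so assume $x<y$ and $n=|\la|\gs1$.

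Let $y=y_0>\dots>y_k=x$ be the list consisting of $x$, $y$ and the fractions between them with denominator at most $n$. Put $\la^j=U_{y_j}\cdots U_{y_0}\la$ for $0\ls j<k$, and $\rho=\la^{k-1}$. Then $\rho\in\calp_x^+$ and $G_x\rho=G_y\la$. Furthermore,
\begin{equation}\label{chain}
\la\domby\la^0\domby\dots\domby\la^{k-1}=\rho.
\end{equation}
Condition (3) says that no slope interval of $\la$ meets $(x,y)$. A slope interval which meets $(x,y)$ contains one of the intervals $(y_{j+1},y_j)$. So (3) is equivalent to saying that $\la\in\calp_{y_j}^-$ for every $j<k$, or that equality holds throughout \eqref{chain}.

If (3) holds, then $\rho=\la$, and (2) follows. Conversely, if (2) holds, then $G_x\rho=G_x\la$, so $\rho$ and $\la$ lie in the same $x$-class. Since $\rho\in\calp_x^+$, Theorem~\ref{classes} gives $\rho\domby\la$. So equality holds throughout \eqref{chain}.
\end{proof}

Now we turn to the questions of Wang and Yue. For an integer slope $y$, let $V_y\la$ be the set of nodes obtained by moving the nodes of $\la$ to the highest positions in their $y$-ladders. This is the operator $\operatorname{Reg}_{y,e}$ of \cite{dy,wy}; the result need not be a partition. The `if' half of part (1) below is the main theorem of \cite{wy}.

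\begin{cory}\label{wycor}
Suppose $y$ is an integer slope. If $V_y\la$ is a partition, then $V_y\la=G_y\la$. Consequently we have the following.
\begin{enumerate}
\item Suppose $\la$ is $e$-regular and $V_yT\la$ is a partition. Then $M\la=V_yT\la$ if and only if every $e$-hook of $\la$ is $(e-y)$-shallow.
\item Suppose $V_y\la$ and $V_yT\la$ are partitions, and let $x=\min\{y,e-y\}$. Then $MV_y\la=V_yT\la$ if and only if every $e$-hook of $\la$ is $x$-steep or $(e-x)$-shallow.
\end{enumerate}
\end{cory}

\begin{proof}
Let $\rho=V_y\la$, and suppose $\rho$ has a $y$-steep $e$-hook. Let $f$ be its foot, and $g$ the node immediately to the right of its hand. Then $f$ and $g$ have the same residue, and $\dep(g)-\dep(f)=e(a+1-yt)$ is a non-positive multiple of $e$. So for some $k\gs0$ the node $g+(k,k)$ lies in the ladder of $f$. This node has greater content than $f$, so is higher in the ladder, but it does not belong to $\rho$. This contradicts the definition of $V_y$.

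So every $e$-hook of $\rho$ is $y$-shallow. Hence $\rho\in\calp_1^-$, and Theorem~\ref{twothm} gives $G_y\la=G_y\rho=G_1\rho=\rho$.

By Lemma~\ref{basic}(2), the equations in (1) and (2) now say that $G_1\la=G_{e-y}\la$ and $G_y\la=G_{e-y}\la$ respectively. We apply Theorem~\ref{twothm} to each, recalling that an $e$-regular partition has no $1$-steep hook.
\end{proof}

\section{Irrational slopes}\label{irr}

In this section we prove Theorems~\ref{multthm} and~\ref{trithm} for irrational $y$. The key point is that a $y$-good partition $\la$ can always be reduced by the row removal theorem, applied either to $\la$ or to $T\la$.

\subsection{Decomposition numbers}

We need the following standard results, in which $\mu$ and $\nu$ are partitions of $n$ with $\mu$ $e$-regular.
\begin{description}
\item[(D1)] $[S^\mu:D^\mu]=1$, and $[S^\nu:D^\mu]=0$ unless $\mu\dom\nu$ \cite{mathas}.
\item[(D2)] $[S^{T\nu}:D^{M\mu}]=[S^\nu:D^\mu]$ \cite{bru}. Also $d_{(T\nu)(M\mu)}(v)=v^wd_{\nu\mu}(v^{-1})$, where $w$ is the number of $e$-hooks of $\nu$ \cite[Theorem 7.2]{llt}.
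\item[(D3)] If $\nu_1=\mu_1$, then $[S^\nu:D^\mu]=[S^{R\nu}:D^{R\mu}]$ \cite{j81,donkin} and $d_{\nu\mu}(v)=d_{(R\nu)(R\mu)}(v)$ \cite[Theorem 1]{cmt}.
\item[(D4)] If $\tilde e_i\mu\neq0$ in $\calp_1^-$ and $[S^\nu:D^\mu]\neq0$, then $[S^\rho:D^{\tilde e_i\mu}]\neq0$ for some partition $\rho$ obtained by removing an $i$-node from $\nu$. This holds because $D^{\tilde e_i\mu}$ is a composition factor of the $i$-restriction of $D^\mu$ \cite{kl,bru}, while the $i$-restriction of $S^\nu$ is filtered by the modules $S^\rho$.
\end{description}

\subsection{The boundary of a partition}\label{boundary}

For the moment let $y$ be any slope, and $\la$ any partition. For $p\in\mathbb Z$, let $\beta(p)$ be the deepest point of content $p$ in the set
\[\la\cup\{(r,0)\mid r\gs0\}\cup\{(0,c)\mid c\gs0\},\]
and put $\delta(p)=\dep(\beta(p))$. If we regard each node as the bottom right corner of its box, then the points $\beta(p)$ trace out the boundary of $\la$ from bottom left to top right. \emph{Step $p$} is the step from $\beta(p)$ to $\beta(p+1)$. It is either \emph{horizontal}, increasing depth by $e-y$, or \emph{vertical}, decreasing depth by $y$.

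The hooks of $\la$ correspond to the pairs $(p,q)$ with $p<q$ for which step $p$ is horizontal and step $q$ is vertical. The hook has foot $\beta(p+1)$, hand $\beta(q)$ and length $q-p$, and its arm length is the number of horizontal steps strictly between steps $p$ and $q$.

For $t\gs1$, put $g_t(p)=\delta(p+te)-\delta(p)$. Then $g_t(p)=e(h-yt)$, where $h$ is the number of horizontal steps among steps $p,\dots,p+te-1$. So $g_t(p+1)<g_t(p)$ if and only if $(p,p+te)$ is a hook. If this hook has arm length $a$, then
\begin{equation}\label{g}
g_t(p)=e(a+1-yt),\qquad g_t(p+1)=e(a-yt).
\end{equation}
In particular, the hook is $y$-steep if and only if $g_t(p)\ls0$, and is $y$-bad if and only if $0<g_t(p)<e$.

\begin{lemma}\label{vshape}
Suppose $y$ is irrational and $\la$ is $y$-good.
\begin{enumerate}
\item If $p\ls q$ and $g_t(p)>0$, then $g_t(q)>0$.
\item If $p<q<r$ are congruent modulo $e$, then $\delta(q)<\max\{\delta(p),\delta(r)\}$.
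\end{enumerate}
\end{lemma}

\begin{proof}
The function $g_t$ is never zero, and a change from positive to negative would give a $y$-bad hook by \eqref{g}. This proves (1). For (2), note that $\delta(q)\neq\delta(p)$. If $\delta(q)>\delta(p)$, then $g_1(p')>0$ for some $p'<q$. So $g_1$ is positive from $q$ onwards, and $\delta(r)>\delta(q)$.
\end{proof}

\subsection{Wide and tall partitions}

Say that $\la$ is \emph{$y$-wide} if the addable node $(1,\la_1+1)$ is strictly deeper than every node of $\la$ with the same residue. Say that $\la$ is \emph{$y$-tall} if the addable node $(l(\la)+1,1)$ has the same property; equivalently, if $T\la$ is $(e-y)$-wide.

\begin{lemma}\label{dich}
Suppose $y$ is irrational, and that $\la$ and $\nu$ are $y$-good partitions with $m_i(\la)=m_i(\nu)$ for all $i$. Then $\nu$ is $y$-wide or $\la$ is $y$-tall. In particular, every $y$-good partition is $y$-wide or $y$-tall.
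\end{lemma}

\begin{proof}
Suppose not, and put $k=\nu_1$ and $l=l(\la)$. Since $y$ is irrational, $\la$ and $\nu$ have the same deepest node of each residue. Let $u$ be the deepest node of residue $k$, and $u'$ the deepest node of residue $-l$. By assumption these nodes exist, and
\[\dep(u)>\dep(0,k),\qquad \dep(u')>\dep(l,0).\]
The content of $u$ is $k-se$ and the content of $u'$ is $-l+te$, for some $s,t\gs1$. Replacing $(\la,\nu,y)$ with $(T\nu,T\la,e-y)$ interchanges $s$ and $t$, so we may assume $s\ls t$.

We work with the boundary of $\nu$. We have $\delta(k-se)=\dep(u)>\delta(k)$, so Lemma~\ref{vshape}(2) gives $\delta(k-te)\gs\delta(k-se)$. Hence $g_t(k-te)<0$. Since $u'$ is a node of $\nu$, its content is less than $k$, so $-l<k-te$. Now Lemma~\ref{vshape}(1) gives $g_t(-l)<0$, that is, $\delta(-l)>\dep(u')$. But $\beta(-l)$ is either $(l,0)$ or a node of $\nu$ of residue $-l$, and so is not deeper than $u'$. This is a contradiction.
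\end{proof}

\begin{lemma}\label{wide}
Suppose $\la$ is $y$-good and $y$-wide. Then $R\la$ is $y$-good, and
\[z_y(R\la)=z_y(\la),\qquad (G_y\la)_1=\la_1,\qquad RG_y\la=G_yR\la.\]
\end{lemma}

\begin{proof}
Put $k=\la_1$. The hooks of $R\la$ are the hooks of $\la$ below the first row, so $R\la$ is $y$-good. An $e$-hook in the first row has a foot $f$ of residue $k$, and
\[e(a+1-yt)=\dep(1,k+1)-\dep(f)>0.\]
So this hook is not $y$-steep, and $z_y(R\la)=z_y(\la)$.

For the other statements, suppose $x$ is a slope and $\rho$ is an $x$-good, $x$-wide partition with $\rho_1=k$. We make three observations.
\begin{itemize}
\item $\rho$ has no node in the $x$-ladder of $(1,k+1)$, so neither does $U_x\rho$. Since $U_x\rho\dom\rho$, we get $(U_x\rho)_1=k$. Hence $U_x\rho$ is also $x$-wide.
\item $RU_x\rho$ lies in the $x$-class of $R\rho$, and belongs to $\calp_x^-$. So $RU_x\rho=U_xR\rho$.
\item Every node of $U_x\rho$ has content less than $k$. So by \eqref{depth}, $U_x\rho$ is $x'$-wide for every slope $x'<x$.
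\end{itemize}
We apply these observations with $x=y_0,y_1,\dots,y_m$ in turn. By Lemma~\ref{basic}(1) the same list of slopes may be used to compute $G_yR\la$, and the result follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{multthm} for non-integral $y$]
By Lemma~\ref{basic}(3) it is enough to treat irrational $y$. We use induction on $|\la|$, for all irrational slopes at once; the case $\la=\varnothing$ is trivial. If $\la$ is $y$-wide, then the result follows from Lemma~\ref{wide}, (D3) and the inductive hypothesis for $R\la$.

Otherwise, $T\la$ is $(e-y)$-wide by Lemma~\ref{dich}. So the result holds for $T\la$ at slope $e-y$, by the case just treated. If $\la$ has $w$ $e$-hooks, then $z_{e-y}(T\la)=w-z_y(\la)$. Also $MG_{e-y}T\la=G_y\la$, by Lemma~\ref{basic}(2). So (D2) gives the result for $\la$.
\end{proof}

\subsection{Triangularity}

We need one more lemma on the shape of a $y$-good partition.

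\begin{lemma}\label{deepest}
Suppose $y$ is irrational, and $\la$ is a non-empty $y$-good partition whose deepest node has residue $j$ and depth $d$. If $\kappa$ is a partition with $m_{j-1}(\kappa)\ls m_{j-1}(\la)$ and $m_{j+1}(\kappa)\ls m_{j+1}(\la)$, then $m_j(\kappa)\ls d$.
\end{lemma}

\begin{proof}
We work with the boundary of $\la$. The deepest node is removable, so it equals $\beta(p)$ for some $p\equiv j\pmod e$, with step $p$ vertical. Suppose $\kappa$ has a $j$-node $(r,c)$ of depth greater than $d$.
\begin{description}
\item[Claim.] There is $q\equiv j\pmod e$ such that step $q$ is horizontal and $d-e<\delta(q)<d$.
\item[Proof.] If $r>1$, then $(r-1,c)$ is a $(j+1)$-node of $\kappa$ of depth greater than $d-y$. So $\la$ has a $(j+1)$-node $u$ with $d-y<\dep(u)\ls d$. The node below $u$ has depth greater than $d$, so is not in $\la$. Hence the bottom edge of $u$ is a horizontal step $q$, and $\delta(q)=\dep(u)-(e-y)$ lies in the required range.

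If $r=1$, then $(1,c)\notin\la$ and $c>1$. Take $q=c-1$. Then $\beta(q)=(0,c-1)$ and step $q$ is horizontal. We have $\delta(q)=\dep(1,c)-e>d-e$, and $\delta(q)<\dep(1,c-1)\ls m_{j-1}(\kappa)\ls d$.
\end{description}
If $q<p$, then $(q,p)$ is an $e$-hook with $0<\delta(p)-\delta(q)<e$, and so is $y$-bad. Hence $q>p$. The same argument applied to $T\la$ and $T\kappa$ at slope $e-y$ gives $q'<p$ with $q'\equiv j\pmod e$ and $\delta(q')<d$. But now $q'<p<q$ contradict Lemma~\ref{vshape}(2).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{trithm}(2)]
We use induction on $|\la|$, the case $\la=\varnothing$ being trivial. Let $j$ be the residue of the deepest node of $\la$. If we add an addable $j$-node to $\la$ and apply Lemma~\ref{deepest}, we see that the deepest node is deeper than every addable $j$-node. So the corresponding sign $-$ survives, and $\tilde e_j\la\neq0$.

By Lemma~\ref{basic}(1) we have $\tilde e_jG_y\la=G_y\tilde e_j\la$. So by (D4) there is a partition $\rho$, obtained by removing a $j$-node from $\nu$, with $[S^\rho:D^{G_y\tilde e_j\la}]\neq0$. For $i\neq j$, the inductive hypothesis gives
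\[m_i(\nu)=m_i(\rho)\ls m_i(\tilde e_j\la)=m_i(\la).\]
Now Lemma~\ref{deepest} with $\kappa=\nu$ gives $m_j(\nu)\ls m_j(\la)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{trithm}(3) for non-integral $y$]
By Lemma~\ref{basic}(3) we may assume $y$ is irrational. For $y$-good partitions $\nu,\la$ of $n$, write $\nu\to\la$ if $[S^\nu:D^{G_y\la}]\neq0$. The diagonal entries of the matrix are $1$ by Theorem~\ref{multthm}, so we must show that in any cycle
\[\la^1\to\la^2\to\dots\to\la^s\to\la^1\]
all the partitions are equal. We use induction on $n$, for all irrational slopes at once, and assume $n\gs1$.

By part (2), each $m_i$ is constant along the cycle. So by Lemma~\ref{dich} the partitions in the cycle are all $y$-wide or all $y$-tall. By (D2) and Lemma~\ref{basic}(2), their conjugates form a cycle at slope $e-y$, so we may assume they are all $y$-wide. If $\nu\to\la$ is an arrow in the cycle, then $\nu_1\ls(G_y\la)_1=\la_1$, by (D1) and Lemma~\ref{wide}. Hence all the first rows have the same length. By (D3) and Lemma~\ref{wide}, the partitions $R\la^1,\dots,R\la^s$ form a cycle, and so are equal by induction.
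\end{proof}

\section{Integer slopes and the Fock space}\label{int}

In this section $y$ is an integer, so that every partition is $y$-good. A partition need no longer be $y$-wide or $y$-tall. Instead we adapt the ladder vectors of \cite{llt} to slope $y$, and use Section~\ref{irr} to identify the simple modules which they detect.

The Fock space for $U_v(\widehat{\mathfrak{sl}}_e)$ has a basis consisting of all partitions. The divided power $f_i^{(k)}$ sends a partition $\rho$ to $\sum v^{N(\rho,\nu)}\nu$, summing over all $\nu$ obtained by adding $k$ addable $i$-nodes to $\rho$. Here $N(\rho,\nu)$ is the sum, over $u\in\nu\setminus\rho$, of
\[\#\{\text{addable $i$-nodes of $\nu$ above $u$}\}-\#\{\text{removable $i$-nodes of $\rho$ above $u$}\}.\]
For an $e$-regular partition $\mu$, put
\[B(\mu)=\sum_\nu d_{\nu\mu}(v)\nu,\qquad P(\mu)=\sum_\nu[S^\nu:D^\mu]\nu.\]
Suppose $A$ is obtained from $\varnothing$ by applying a product of divided powers. We shall use the following facts.
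\begin{description}
\item[(F1)] The specialisation of $A$ at $v=1$ is a combination of the vectors $P(\mu)$ with non-negative rational coefficients. This is because $i$-induction preserves projectivity and acts as $f_i$ \cite[Chapter 6]{mathas}.
\item[(F2)] $A$ is a combination of the vectors $B(\mu)$, with coefficients in $\mathbb Z[v,v^{-1}]$ which are invariant under $v\mapsto v^{-1}$ \cite{llt}.
\item[(F3)] The polynomials $d_{\nu\mu}(v)$ have non-negative integer coefficients \cite{vv}, and $d_{\nu\mu}(1)=[S^\nu:D^\mu]$ when $\bbf=\mathbb C$ \cite{ariki}.
\end{description}

Let $\calk$ be a $y$-class. List the $y$-ladders which meet the members of $\calk$ as $L_1,\dots,L_s$, with depths $d_1\ls\dots\ls d_s$. Let $i_j$ be the residue of $L_j$, and let $k_j$ be the number of nodes which a member of $\calk$ has in $L_j$. Define
\[A(\calk)=f_{i_s}^{(k_s)}\cdots f_{i_1}^{(k_1)}\varnothing.\]
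The second part of the next result extends the calculation in \cite{f07}.

\begin{propn}\label{mono}
Suppose $\la\in\calk$.
\begin{enumerate}
\item Every partition $\nu$ occurring in $A(\calk)$ satisfies $\nu\ple_y\la$.
\item The coefficient of $\la$ in $A(\calk)$ is $v^{z_y(\la)}$.
\end{enumerate}
\end{propn}

\begin{proof}
Consider any way of building a partition $\nu$ by adding $k_j$ addable $i_j$-nodes at stage $j$, for $j=1,\dots,s$. We show by induction on $j$ that a node $u$ added at stage $j$ has depth at most $d_j$. This is clear if $u=(1,1)$. Otherwise, the node above $u$ or the node to its left was added at an earlier stage, so
\[\dep(u)\ls d_j+\max\{y,e-y\}<d_j+e.\]
By \eqref{depth} we have $\dep(u)\equiv d_j\pmod e$, so $\dep(u)\ls d_j$. This proves (1).

If $\nu=\la$, then comparing total depths shows that every node added at stage $j$ lies in $L_j$. Each set $\la\cap(L_1\cup\dots\cup L_j)$ is a partition, so there is exactly one way to build $\la$. Part (2) therefore follows from the next claim.
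\begin{description}
\item[Claim.] Suppose every node of $\nu$ has depth at most $d$. Let $X$ be the set of $i$-nodes of $\nu$ of depth $d$, and let $\rho=\nu\setminus X$. Then $z_y(\nu)-z_y(\rho)=N(\rho,\nu)$.
\end{description}
We may assume $X$ is non-empty. We use the notation of \S\ref{boundary}. Call an integer $p\equiv i\pmod e$ a \emph{corner} if it is the content of a node in $X$, and \emph{ordinary} otherwise. Call steps $p-1$ and $p$ the \emph{incoming} and \emph{outgoing} steps at $p$.

At a corner $p$, the boundary of $\nu$ has a horizontal incoming step and a vertical outgoing step, with $\delta(p)=d$. The boundary of $\rho$ has these steps the other way round, with $\delta(p)=d-e$. Elsewhere the two boundaries agree.

Suppose $q$ is ordinary and $\delta(q)>d-e$. Then $\delta(q)\gs d$, so $\beta(q)$ is not a node of $\nu$. If $\beta(q)=(r,0)$, then $(r,1)\notin\nu$, so both steps at $q$ are vertical, and $q$ precedes every corner. Similarly, if $\beta(q)=(0,c)$, then both steps at $q$ are horizontal, and $q$ follows every corner. So we have shown the following for ordinary $q$.
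\begin{equation}\tag{$*$}
\parbox{0.82\textwidth}{If $q$ precedes a corner and has a horizontal step, or follows a corner and has a vertical step, then $\delta(q)\ls d-e$.}
\end{equation}

Only $e$-hooks which use a step at a corner can contribute to $z_y(\nu)-z_y(\rho)$. By \eqref{g}, a hook formed by the outgoing steps at $p<q$ is $y$-steep if and only if $\delta(q)\ls\delta(p)$. A hook formed by the incoming steps at $p<q$ is $y$-steep if and only if $\delta(q)\ls\delta(p)-e$. No $e$-hook uses steps at two corners. So for a fixed corner $p$, statement $(*)$ gives the following.
\begin{itemize}
\item In $\nu$, no hook ending with the outgoing step at $p$ is $y$-steep. The incoming step at $p$ forms a $y$-steep hook with the incoming step at each ordinary $q>p$ where that step is vertical.
\item In $\rho$, no hook ending with the incoming step at $p$ is $y$-steep. The outgoing step at $p$ forms a $y$-steep hook with the outgoing step at each ordinary $q>p$ where that step is vertical.
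\end{itemize}
When we subtract, the integers $q$ at which both steps are vertical cancel. Those where only the incoming step is vertical correspond to the addable $i$-nodes of $\nu$ above the node of $X$ with content $p$. Those where only the outgoing step is vertical correspond to the removable $i$-nodes of $\rho$ above this node. Summing over the corners $p$ gives $N(\rho,\nu)$, as claimed.
\end{proof}

Now we can complete the proofs of the main results.

\begin{proof}[Proof of Theorems~\ref{multthm} and~\ref{trithm} for integer $y$]
We consider $y$-classes of partitions of $n$. For each class $\calk$, use (F1) to write
\[A(\calk)|_{v=1}=\sum_\mu a_\mu P(\mu),\qquad a_\mu\gs0.\]
By Proposition~\ref{mono}(2) there is some $\mu$ with $a_\mu>0$ such that $P(\mu)$ involves a member of $\calk$. For any such $\mu$, Proposition~\ref{mono}(1) shows that $\calk$ is the greatest class (with respect to $\ple_y$) having a member which occurs in $P(\mu)$. So different classes give different partitions $\mu$. By Lemma~\ref{basic}(1), there are as many classes as $e$-regular partitions. Hence each $\calk$ gives exactly one $\mu$, which we call $E\calk$, and $E$ is a bijection. Comparing coefficients, we find that
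\begin{equation}\label{const}
[S^\la:D^{E\calk}]=1/a_{E\calk}\qquad\text{for every }\la\in\calk.
\end{equation}

Next we identify $E\calk$. Let $\kappa$ be the member of $\calp_y^-$ in $\calk$. Then
\begin{equation}\label{one}
[S^\kappa:D^{G_y\kappa}]=1.
\end{equation}
For $y=1$ this is (D1), and for $y>1$ it follows from Lemma~\ref{basic}(3) and the irrational case of Theorem~\ref{multthm}. Since $G_y$ and $E$ are both bijections on classes, there is a permutation $\sigma$ of the classes with $G_y\kappa=E\sigma\calk$. By \eqref{one} we have $\calk\ple_y\sigma\calk$ for every $\calk$, and this forces $\sigma$ to be the identity. So $E\calk=G_y\la$ for every $\la\in\calk$.

This proves Theorem~\ref{trithm}(1). Equations \eqref{const} and \eqref{one} now give $[S^\la:D^{G_y\la}]=1$ for every $\la$. Theorem~\ref{trithm}(3) follows, because each of $\calp_y^-$ and $\calp_y^+$ contains exactly one member of each class.

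It remains to find the $v$-decomposition number. By (F3) and the case $\bbf=\mathbb C$ of what we have proved, the vector $B(E\calk')$ involves every member of $\calk'$, with a power of $v$ as coefficient, and otherwise involves only members of smaller classes. Use (F2) to write
\[A(\calk)=\sum_{\calk'}c_{\calk'}(v)B(E\calk').\]
If $\calk'$ is maximal such that $c_{\calk'}(v)\neq0$, then the members of $\calk'$ occur in $A(\calk)$, so $\calk'\ple_y\calk$. Hence only classes $\calk'\ple_y\calk$ appear in the sum. Taking the coefficient of $\la\in\calk$, we obtain
\[v^{z_y(\la)}=c_\calk(v)\,d_{\la(G_y\la)}(v).\]
So $c_\calk(v)$ is a power of $v$. Since it is invariant under $v\mapsto v^{-1}$, it equals $1$, and therefore $d_{\la(G_y\la)}(v)=v^{z_y(\la)}$.
\end{proof}

\end{document}
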